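# Vote Elicitation: Near-Optimal Policies for All Additive Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract**

An elicitor who has suspicions about how the voters will vote would like to find the winner as cheaply as possible. Doing this optimally is $\mathcal{NP}$-hard. We show that it can be done almost optimally for every protocol that adds up polynomially bounded points, including Plurality, Borda and Approval. The suspicions may be arbitrary independent priors, and the elicitor may be given an arbitrary list of queries with arbitrary costs. Our first policy errs with probability $O(\delta)$, uses polylogarithmically many rounds, and costs at most a polylogarithmic factor more than the best policy that errs with probability $\delta$. Our second policy, for explicitly listed votes, never errs, and its cost is within a polylogarithmic factor of the best policy that never errs. Both run in polynomial time. We also show that a logarithmic loss is unavoidable for the second task, and that hiding the other voters' answers from a voter can cost a factor linear in the number of candidates.

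## 1 Introduction

A group that chooses among many candidates seldom needs the complete preferences of every member. An elicitor who has some idea of how the voters lean can choose its questions accordingly, and stop once the winner is clear. Conitzer and Sandholm (2002) asked whether such *suspicions* can be turned into a good elicitation policy. They proved that optimal elicitation is $\mathcal{NP}$-hard for Approval, Borda and other protocols, even if the suspicions are always right. For later work they proposed a closer study of *fine* policies, which ask about parts of a vote, and of policies that need only be right with high probability.

The worst-case cost of elicitation is now well understood, and it is often close to the cost of asking everything (Conitzer & Sandholm 2005). There are heuristics that do much better in experiments (Lu & Boutilier 2011; Naamani-Dery *et al.* 2015). Guarantees relative to the best policy for the election at hand have been scarce. Hellerstein, Liu and Schewior (2024) obtain a constant factor for Plurality with independent voters, when a query reveals a whole vote and no error is allowed. Shah and Yu (2026) obtain a factor $O(\sqrt m)$ for Borda with $m$ candidates, when votes are revealed from the top down.[1]

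General methods for evaluating functions lose polynomial factors here. Depending on the method, the loss is:

- logarithmic in the number of profiles, and hence linear in the number of voters (Golovin, Krause, & Ray 2010; Cicalese, Laber, & Saettler 2014);
- polynomial in the number of score comparisons (Ghuge, Gupta, & Nagarajan 2022);[2] or
- proportional to the total influence, which is of order $\sqrt n$ already for a majority vote among $n$ voters (Blanc, Lange, & Tan 2021).

In this paper we obtain polylogarithmic guarantees for all additive protocols, all lists of queries, and all independent priors. Sections 2 and 3 give the model. In Section 4 we define a measure of progress, and prove that every accurate policy reveals a cheap set of queries that makes progress. In Section 5 we prove that only a polylogarithmic amount of progress can ever be made. In Section 6 we combine these facts. With a small error allowed, the resulting factor is $O(\log^5 N)$ for whole-vote queries and $O(\log^6 N)$ for arbitrary queries about listed votes, where $N$ is polynomial in the size of the election and in $1/\delta$. With no error allowed it is $O(\log^6 N)$. Section 7 gives lower bounds. We have not optimized exponents or constants.

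We borrow several techniques. Golovin, Krause and Ray (2010) measure progress by weighted pairs of hypotheses that have been told apart. Following the most likely path of an optimal tree is a standard device (e.g., Cicalese, Laber, & Saettler 2014). Hybrids of two independent inputs to a decision tree appear in O'Donnell *et al.* (2005). Random blocks of variables are used in the study of noise sensitivity (Peres 2004; Kane 2014). Our analysis of doubling budgets follows Im, Nagarajan and van der Zwaan (2016).

[1] They use no prior and compare with the cheapest certificate in hindsight, so their result and ours are incomparable.

[2] Deshpande, Hellerstein and Kletenik (2014) have a logarithmic guarantee for *ranking* linear scores of independent bits. Ranking all candidates can cost far more than finding the winner.

## 2 Additive voting protocols

There are $n$ voters and $m$ candidates. Voter $i$ casts a vote from a finite set $B_i$. A *profile* consists of one vote for each voter.

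**Definition 1** *In an* additive protocol*, a vote $x$ of voter $i$ gives $u_i(x,c)\in\{0,1,\dots,M\}$ points to candidate $c$. The winner $W(X)$ of a profile $X$ maximizes $S_c(X)=\sum_i u_i(X_i,c)$. Ties are broken by a fixed order.*

Plurality, Veto and Approval are additive with $M=1$, and Borda with $M=m-1$. The definition also covers the other positional protocols with integer scores, weighted voters, and the maximization of social welfare.

We multiply all points by $m$ and add a tie-breaking bonus from $\{0,\dots,m-1\}$ to the points of voter 1. From now on, therefore, points are integers between $0$ and $2mM$, and *no two candidates ever have the same total*.

## 3 Elicitation policies

**Definition 2** *A* query *to voter $i$ is a function $q$ on $B_i$ with a cost $\mathrm{cost}(q)>0$. The elicitor has a list $\mathcal Q$ of queries whose answers together determine the winner. A* policy *asks queries from $\mathcal Q$, adaptively and possibly at random, and then announces a candidate. It is* valid *if it announces the winner on every profile.*

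In *coarse* elicitation there is one query per voter, and it reveals the vote. Fine queries include "Do you prefer $a$ to $b$?", "Do you approve $a$?" and "What are your top $j$ candidates?". Voters answer truthfully.

The suspicions are independent priors on the sets $B_i$. We write $\mathrm{cost}(\Pi)$ for the expected cost of a policy $\Pi$ and $\mathrm{err}(\Pi)$ for its probability of error. For $0<\delta\le 1/2$, let $\mathrm{OPT}_\delta$ be the least cost of a policy with error at most $\delta$. Let $\mathrm{OPT}$ be the least cost of a valid policy. These benchmark policies may use unlimited computation.

A *state* is a product $T=\prod_i T_i$, where $T_i$ is the set of votes consistent with the answers of voter $i$ so far. The posterior in a state is again a product distribution $\mu=\prod_i\mu_i$. We assume that points and answers can be computed, and that each $\mu_i$ can be sampled, in polynomial time. Sampling is possible whenever the votes are listed with their probabilities. In coarse elicitation it is possible for any prior that can be sampled, such as a Mallows model.

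Let $k$ be the largest number of queries available for one voter, and let $s=\max_i|B_i|$. Let $N$ be a number that is at least $4nmM|\mathcal Q|/\delta$ and at least a large absolute constant. Put
$$\Lambda=\ln N,\qquad \ell=\min\{k,\ \ln s+20\Lambda\}.$$
All implicit constants below are absolute.

A set $Q$ of queries *separates* two votes of voter $i$ if they answer some query of $Q$ differently. In a given state, let
$$\sigma_i^Q(x)=\Pr_{y\sim\mu_i}[Q\text{ separates }x\text{ and }y].$$
If two votes are separated, then at least one of them is separated from $x$. Hence
$$\mathbb E_{y\sim\mu_i}\,\sigma_i^Q(y)\le 2\sigma_i^Q(x)\quad\text{for every }x. \tag{1}$$

If we fix a deterministic policy and the votes of everyone but $i$, we are left with a tree of queries to voter $i$. We call it an *induced tree*. The next lemma replaces a tree by a single set of queries.

**Lemma 1** *Given a tree of queries to voter $i$, let $Q$ be the set of queries at nodes of probability more than $1/2$. Then $\mathrm{cost}(Q)$ is at most twice the expected cost of the tree. Any two votes $x,y$ that reach different leaves satisfy $\sigma_i^Q(x)+\sigma_i^Q(y)\ge1$.*

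**Proof**: The first claim is immediate. For the second, $Q$ divides the votes into classes, and $1-\sigma_i^Q(x)$ is the probability of the class of $x$. If $x$ and $y$ are in different classes, we are done. Otherwise their paths diverge at a node of probability at most $1/2$. All queries above the first such node on their common path are in $Q$, so their whole class reaches that node. ∎

## 4 Progress that every accurate policy makes

Throughout this section we fix a state with posterior $\mu$. Let $p_c$ be the probability that $c$ wins, and let
$$\varepsilon=\sum_c p_c(1-p_c).$$
This is the error probability of announcing the winner of a freshly sampled profile.

For candidates $a,z$ and votes $x,y$ of voter $i$, define
$$D_i^{az}(x,y)=\big(u_i(x,a)-u_i(x,z)\big)-\big(u_i(y,a)-u_i(y,z)\big).$$
This is how much the choice between $x$ and $y$ matters to the contest between $a$ and $z$. We measure it on a scale at which all voters together have logarithmic weight. Let $h=\lceil 3\cdot10^8\Lambda\rceil$ and $\kappa=4h$.

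**Definition 3** *Let $v_{az}(\lambda)=\sum_i\mathbb E_{x,y\sim\mu_i}\min\{1,D_i^{az}(x,y)^2/\lambda^2\}$. A scale $\lambda\in\{1,2,4,\dots\}$ is* admissible *for $a,z$ if $v_{az}(\lambda)\le2\kappa$, and either $\lambda=1$ or $v_{az}(\lambda/2)\ge\kappa$.*

The smallest scale with $v_{az}(\lambda)\le 3\kappa/2$ is admissible. This remains true if $v_{az}$ is only estimated to within $\kappa/2$. Every admissible scale is at most $2N$. Fix admissible scales $\lambda_{az}=\lambda_{za}$, and let
$$w_i^{az}(x,y)=\min\{1,D_i^{az}(x,y)^2/\lambda_{az}^2\}.$$

**Definition 4** *The* progress *of a set $Q$ of queries on the pair $a,z$ at the profile $X$ is*
$$g^{az}(Q,X)=\sum_i\mathbb E_{y\sim\mu_i}\Big[w_i^{az}(X_i,y)\big(\sigma_i^Q(X_i)+\sigma_i^Q(y)\big)\Big].$$
*Its* expected progress *is $f(Q)=\mathbb E\,g^{W(X)z}(Q,X)$, where $X\sim\mu$ and $z\sim p$ are independent.*

Thus $f$ rewards queries that bear on the contest between the true winner and a plausible rival. The following theorem is the core of the paper.

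**Theorem 1** *There is a constant $C_1\ge1$ with the following property. For every policy $\Pi$, with cost and error measured under $\mu$, there is a random set $Q^*$ of queries such that $\mathbb E\,\mathrm{cost}(Q^*)\le2\,\mathrm{cost}(\Pi)$ and*
$$\varepsilon\le C_1\big(\mathrm{err}(\Pi)+\Lambda\,\mathbb E f(Q^*)+N^{-2}\big).$$

The idea is as follows. A policy that makes no progress yields a typical profile in which two independently chosen winners are almost tied. Resampling a few voters would then often overturn the result in a way that, as we show, is rare.

**Proof**: Both claims are linear in the policy, so we may assume that $\Pi$ is deterministic. Let $X,Y\sim\mu$ and $z\sim p$ be independent, and put $a=W(X)$ and $b=W(Y)$. Let $\prod_i R_i$ and $\prod_i R_i'$ be the final states of $\Pi$ on $X$ and on $Y$. Define
$$J=\{i:X_i\notin R_i'\},\qquad J'=\{i:Y_i\notin R_i\},\qquad \Omega=\sum_{i\in J}w_i^{az}(X_i,Y_i).$$

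Voter $i$ is in $J$ exactly when $X_i$ and $Y_i$ reach different leaves of the tree induced by $Y_{-i}$. That tree is independent of $(X,z,Y_i)$. Apply Lemma 1 to it for each $i$, and let $Q^*$ be the union of the resulting sets. Then $\mathbb E\,\mathrm{cost}(Q^*)\le2\,\mathrm{cost}(\Pi)$ and $\mathbb E f(Q^*)\ge\mathbb E\,\Omega$. It remains to bound $\mathbb E\,\Omega$ from below.

*Step 1: two typical profiles that differ only on $J\cap J'$.* Let $Z'$ agree with $Y$ on $J$ and with $X$ elsewhere. Let $Z$ agree with $Y$ on $J\setminus J'$ and with $X$ elsewhere. Then $Z$ has the same final state as $X$, and $Z'$ has the same final state as $Y$.

Both profiles have distribution $\mu$. Indeed, given $R'$, the vote $Z_i'$ is $X_i$ if $X_i\in R_i'$, and is otherwise an independent sample from $\mu_i$ conditioned on $R_i'$. So $Z'$ is distributed as $\mu$ conditioned on $R'$, just as $Y$ is. Symmetrically, the profile that agrees with $X$ on $J'$ and with $Y$ elsewhere has distribution $\mu$. That profile differs from $Z$ only by having $Y_i$ in place of $X_i$ for $i\notin J\cup J'$. Given $R,R',J,J'$, the voters are independent, and for such $i$ both votes are distributed as $\mu_i$ conditioned on $R_i\cap R_i'$. So $Z\sim\mu$ too. It follows that
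$$\Pr[W(Z)\ne a\ \text{ or }\ W(Z')\ne b]\le4\,\mathrm{err}(\Pi). \tag{2}$$

*Step 2: the two profiles are close.* Define
$$\Delta=\big(S_a(Z)-S_b(Z)\big)+\big(S_b(Z')-S_a(Z')\big)=\sum_{i\in J\cap J'}\big(D_i^{az}-D_i^{bz}\big)(X_i,Y_i).$$
Let $\lambda^*=\max\{\lambda_{ab},\lambda_{az},\lambda_{bz}\}$ and $\theta=1/(16000\Lambda)$. We claim that
$$\Pr[\Delta>\lambda^*/10]\le2\Pr[\Omega>\theta]+N^{-2}. \tag{3}$$

Fix two candidates $c,c'$, and write $D_i=D_i^{cc'}(X_i,Y_i)$ and $\lambda=\lambda_{cc'}$. Condition on the unordered pairs $\{X_i,Y_i\}$. Which member of each pair is $X_i$ is decided by an independent fair coin, and this coin gives the sign of $D_i$. The run of $\Pi$ on $Y$ adaptively exposes exactly the coins of $J$. If we first run $\Pi$ on $X$, the run on $Y$ newly exposes exactly the coins of $J\setminus J'$.

So for $I=J$, and also for $I=J\setminus J'$, the sum $\sum_{i\in I}D_i$ is the final value of a martingale with symmetric steps. For every real $t$, the variable $\exp(t\sum_I D_i-\frac{t^2}{2}\sum_I D_i^2)$ therefore has mean at most 1. This gives
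$$\Pr\Big[\Big|\sum_{i\in I}D_i\Big|>\frac{\lambda}{40}\ \text{ and }\ \sum_{i\in J}D_i^2\le\theta\lambda^2\Big]\le2e^{-1/(3200\theta)}=2N^{-5}.$$

Take a union bound over $c,c'$ and the two choices of $I$. Outside the resulting event, $\Omega\le\theta$ implies $|\sum_{J\cap J'}D_i^{az}|\le\lambda_{az}/20$. Here we use that no weight in $\Omega$ is truncated when $\Omega\le\theta<1$. Exchanging $X$ and $Y$ gives the corresponding statement for $b,z$, with a variable distributed as $\Omega$. This proves (3).

*Step 3: resampling a block rarely moves the winner past $z$.* Assign the voters independently and uniformly to $h$ blocks, and let $G$ be the first block. Obtain $Z''$ from $Z'$ by resampling the votes in $G$ from $\mu$. Put $d(c)=S_c(Z'')-S_c(Z')$.

We need one observation. Let $E$ be an event determined by $X,Y$, of probability at least $N^{-6}$. The distribution of $Z'$ given $E$ has relative entropy at most $6\Lambda$ with respect to $\mu$. Since $\mu$ is a product, the relative entropies of the $h$ blocks sum to at most $6\Lambda$. By the inequalities of Pinsker and Jensen,
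$$\mathbb E_G\ \mathrm{TV}\big(\text{distribution of }Z'_G\text{ given }E,\ \mu_G\big)\le\sqrt{3\Lambda/h}\le\tau:=10^{-4}, \tag{4}$$
where TV is total variation distance.

Let $F$ be the event $d(W(Z'))\le d(z)<d(W(Z''))$. Condition on $G,Z'_G,Z''_G$ and $z$; this fixes $d$. Adding the optimality conditions of the two winners shows that $d(W(Z''))\ge d(W(Z'))$ always. So the conditional probability of $F$ equals
$$\Pr[d(W(Z''))>d(z)]-\Pr[d(W(Z'))>d(z)]\le\sum_{c\ne z}\big|p_c(Z''_G)-p_c(Z'_G)\big|,$$
where $p_c(\cdot)$ is the probability that $c$ wins given the votes in $G$.

Call $c$ *rare* if $p_c<N^{-3}$. If $c$ is not rare, then (4) with $E=\{W(Z')=c\}$ gives $\mathbb E|p_c(Z'_G)-p_c|\le2\tau p_c$, and the same holds for $Z''_G$. The rare candidates contribute at most $2mN^{-3}$ in all. Since $\Pr[z\ne c]=1-p_c$, we obtain
$$\Pr[F]\le4\tau\varepsilon+N^{-2}. \tag{5}$$

*Step 4: resampling often favors $a$.* Let $F'$ be the event that either

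- $\lambda^*=1$ and $a\ne b$, or
- $\lambda^*>1$ and $d(b)\le d(z)\le d(a)-\lambda^*/8$.

With probability at least $\varepsilon-N^{-2}$, the candidates $a,b,z$ are not all equal and none is rare. Condition on the multiset $\{a,b,z\}$ being one such multiset. Its three members are assigned to the roles $a,b,z$ in a uniformly random order. If $\lambda^*=1$, then $F'$ has probability at least $2/3$.

Suppose that $\lambda^*>1$, and first consider the experiment in which $d$ is drawn independently of $a,b,z$. Let $c,c'$ be a pair in the multiset with scale $\lambda^*$. Then $(d(c)-d(c'))/(\lambda^*/2)$ is a sum of independent symmetric variables $\xi_i$, and
$$\sum_i\mathbb E\min\{1,\xi_i^2\}=v_{cc'}(\lambda^*/2)/h\ge4.$$
By Chebyshev's inequality, $\sum_i\min\{1,\xi_i^2\}\ge1$ with probability at least $5/9$. Given such magnitudes $|\xi_i|$, the Paley–Zygmund inequality for random signs gives $|\sum_i\xi_i|\ge1/2$ with probability at least $3/16$.

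So with probability at least $1/10$, the three values of $d$ span at least $\lambda^*/4$, and one of their two gaps is at least $\lambda^*/8$. As $d$ and $-d$ have the same distribution, the upper gap is that large with probability at least $1/20$. The roles are in the required order with probability at least $1/6$.

In the actual experiment, (4) applied to each value of $(a,b)$ shows that we lose at most $\tau$. Hence
$$\Pr[F']\ge(1/120-\tau)(\varepsilon-N^{-2}). \tag{6}$$

*Step 5: conclusion.* Suppose that $F'$ occurs, that $W(Z)=a$ and $W(Z')=b$, and that $\Delta\le\lambda^*/10$. Since $a\ne b$, both terms of $\Delta$ are positive integers. So $\lambda^*>1$ and $S_a(Z')\ge S_b(Z')-\Delta$. For $b'=W(Z'')$ we have
$$d(b')+S_b(Z')\ge S_{b'}(Z'')\ge S_a(Z'')\ge d(a)+S_b(Z')-\Delta.$$
Thus $d(b')\ge d(a)-\Delta>d(z)\ge d(b)$, and $F$ occurs. Combining (2), (3), (5) and (6),
$$\varepsilon/200\le4\,\mathrm{err}(\Pi)+2\Pr[\Omega>\theta]+3N^{-2}.$$
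Finally, $\Pr[\Omega>\theta]\le16000\Lambda\,\mathbb E\,\Omega$. ∎

## 5 Bounding the total progress

We now consider a deterministic policy that asks sets of queries $Q_1,Q_2,\dots$ in successive rounds. Each round has admissible scales, determined by the history. An index $t$ refers to the state at the start of round $t$ and to the set $Q_t$. We first bound the progress on a single pair.

**Lemma 2** *There is $K=O(\Lambda^2\ell)$ such that, from any starting state and for any $a,z$,*
$$\Pr\Big[\sum_t g_t^{az}(Q_t,X)>K\Big]\le N^{-10}.$$

**Proof**: There are $O(\Lambda)$ possible scales. Fix one of them, $\lambda$, and condition on the history up to the first round in which $\lambda_{az}=\lambda$. Let $\nu$ be the posterior at that time, and let $w_i$ be the weight at scale $\lambda$. Put $\bar w_i(x)=\mathbb E_{y\sim\nu_i}w_i(x,y)$. Then $\sum_i\mathbb E_{\nu_i}\bar w_i\le2\kappa$. Since $\sqrt{w_i}$ satisfies the triangle inequality, $w_i(x,y)\le2\bar w_i(x)+2\bar w_i(y)$.

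Summing over this and all later rounds, define
$$L_i=\sum_t\sigma_i^t(X_i),\qquad A_i=\sum_t\mathbb E_{y\sim\mu_i^t}\big[w_i(X_i,y)(\sigma_i^t(X_i)+\sigma_i^t(y))\big].$$
The rounds with scale $\lambda$ contribute at most $\sum_iA_i$ to the progress.

At most $k$ terms of $L_i$ are nonzero, so $L_i\le k$. Round $t$ multiplies $\nu_i(T_i)$ by $1-\sigma_i^t(X_i)$, so also $L_i\le\ln(1/\nu_i(X_i))$. Therefore $\Pr[L_i>\ell]\le N^{-20}$. By (1), $A_i\le3L_i$.

Given the history before round $t$, the mean of the $t$th term of $A_i$ is
$$2\,\mathbb E[w_i(x,y)\sigma_i^t(x)]\le4\,\mathbb E[\bar w_i(x)\sigma_i^t(x)]+4\,\mathbb E[\bar w_i(y)]\,\mathbb E[\sigma_i^t(x)]\le12\,\mathbb E[\bar w_i(x)\sigma_i^t(x)].$$
Here $x,y\sim\mu_i^t$, and the last step uses (1). Hence
$$\mathbb E A_i\le12\,\mathbb E[\bar w_i(X_i)L_i]\le12\big(\ell\,\mathbb E_{\nu_i}\bar w_i+N^{-19}\big).$$
Put $\tilde A_i=\min\{1,A_i/(3\ell)\}$. As $e^u\le1+2u$ on $[0,1]$,
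$$\mathbb E\,e^{\tilde A_i}\le\exp\big(8\,\mathbb E_{\nu_i}\bar w_i+8N^{-19}\big). \tag{7}$$

The variable $\tilde A_i$ depends only on $X_i$ and on the sets of queries put to $i$, and (7) holds for every rule of choosing these sets from the earlier answers of $i$. Given the history of voter $i$, let $H_i$ be the supremum of the conditional mean of $e^{\tilde A_i}$ over all ways to continue questioning $i$. In each round the answers of different voters are conditionally independent, so $\prod_iH_i$ is a supermartingale. At the end it is at least the conditional mean of $\prod_ie^{\tilde A_i}$. Consequently $\mathbb E\exp(\sum_i\tilde A_i)\le e^{16\kappa+1}$.

Except with probability $2N^{-19}$, we thus have $\sum_i\tilde A_i\le16\kappa+1+19\Lambda$ and $A_i=3\ell\tilde A_i$ for all $i$. Then $\sum_iA_i=O(\Lambda\ell)$. Summing over the scales proves the lemma. ∎

The expected progress involves a rival $z$ whose distribution changes over time. The next theorem handles this, and measures progress relative to the remaining uncertainty.

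**Theorem 2** *Let $r_t=f_t(Q_t)/\varepsilon_t$ if $\varepsilon_t\ge N^{-2}$, and $r_t=0$ otherwise. There is $R=O(\Lambda^4\ell)$ such that $\sum_tr_t\le R$ with probability at least $1-N^{-5}$.*

**Proof**: At the start of round $t$, define
$$\psi_z=1-p_z+\frac1K\,\mathbb E\Big[\sum_{t'\ge t}g_{t'}^{W(X)z}(Q_{t'},X)\ \Big|\ \text{history}\Big].$$
The sum is zero if $W(X)=z$, and by (1) it never exceeds $3|\mathcal Q|$. Lemma 2, with a union bound over $a$, gives
$$1-p_z\le\psi_z\le2(1-p_z)+N^{-9}/K.$$
In round $t$, the probability $p_z$ is unchanged in expectation. The quantity $\psi_z$ falls in expectation by $e_z/K$, where $e_z$ is the conditional mean of $g_t^{W(X)z}(Q_t,X)$. Note that $f_t(Q_t)=\sum_zp_ze_z$. In particular, $r_t\le2K$.

Let $\alpha=1/(3\Lambda)$, and define
$$\phi(p,\psi)=\psi\Big(\frac p{p+\psi}\Big)^{1-\alpha},\qquad\Phi=\sum_z\phi(p_z,\psi_z).$$
The function $\phi$ is jointly concave, because it is the perspective of the concave function $(u/(1+u))^{1-\alpha}$. For $1\le p+\psi\le3$ we have
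$$\frac{p\psi}{3}\le\phi\le\psi p^{1-\alpha},\qquad\frac{\partial\phi}{\partial\psi}=\Big(\frac p{p+\psi}\Big)^{1-\alpha}\Big(1-\frac{(1-\alpha)\psi}{p+\psi}\Big)\ge\frac{\alpha p}3.$$
Since $p^{1-\alpha}\le e(p+N^{-3})$, it follows that $\varepsilon/3\le\Phi=O(\varepsilon+N^{-2})$. By concavity,
$$\mathbb E[\Phi_{t+1}\mid\text{history}]\le\Phi_t-\frac{\alpha f_t(Q_t)}{3K}\le\Phi_t(1-\beta r_t)$$
for some $\beta$ of order $\alpha/K$.

So $\Phi_t\exp(\beta\sum_{t'<t}r_{t'})$ is a nonnegative supermartingale that starts at $O(1)$. With probability at least $1-N^{-5}$ it never exceeds $O(N^5)$. In the last round with $r_t>0$ we have $\Phi_t\ge N^{-2}/3$, so the earlier rounds sum to $O(\Lambda/\beta)=O(\Lambda^2K)$. That last round adds at most $2K$. ∎

## 6 Near-optimal elicitation

### 6.1 Finding the winner with high probability

We first suppose that the elicitor puts a price $P>0$ on announcing the wrong winner. Let $\gamma=1/(8C_1\Lambda)$. The policy $\mathrm{ELICIT}(P)$ repeats the following round.

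1. By sampling from the posterior, choose scales and compute estimates $\hat\varepsilon$ of $\varepsilon$ and $\hat f$ of $f$.
2. If $\hat\varepsilon\le\delta$, or if more than $4R/\gamma$ rounds have been completed, stop.
3. Start from $Q=\emptyset$. While $\hat f(Q)<\gamma\hat\varepsilon$, find the query $q$ that maximizes $\rho=(\hat f(Q\cup\{q\})-\hat f(Q))/\mathrm{cost}(q)$. If $\rho<\gamma/P$, stop without asking $Q$. Otherwise add $q$ to $Q$.
4. Ask the queries in $Q$.

When it stops, the policy announces the winner of a profile sampled from the posterior.

The estimate $\hat f(Q)$ is the average, over independent samples $X,Y,Y'\sim\mu$ and $z\sim p$, of
$$\sum_iw_i^{W(X)z}(X_i,Y_i)\big(\mathbf 1[Q\text{ separates }X_i,Y_i']+\mathbf 1[Q\text{ separates }Y_i,Y_i']\big).$$
This is a weighted coverage function, so it is monotone and submodular.

Call a round *accurate* if its scales are admissible, $|\hat\varepsilon-\varepsilon|\le N^{-2}$, and $|\hat f(Q)-f(Q)|\le N^{-2}$ for all $Q\subseteq\mathcal Q$. No query is asked twice, so there are at most $|\mathcal Q|+1$ rounds. By Hoeffding's inequality and a union bound, polynomially many samples make all rounds accurate with probability at least $1-N^{-5}$.

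**Lemma 3** *Let $\Pi$ be any policy, and let $V=\mathrm{cost}(\Pi)+P\cdot\mathrm{err}(\Pi)$. Then $\mathrm{ELICIT}(P)$ has cost $O(\Lambda^5\ell)(V+\delta P)$ and error $O(V/P+\delta)$.*

**Proof**: Let $c_t$ and $\delta_t$ be the cost and error of $\Pi$, run from its beginning, under the posterior of round $t$. Then $V_t=c_t+P\delta_t$ is a martingale that starts at $V$.

Consider an accurate round that passes step 2, so that $\varepsilon_t\ge\delta/2\ge2/N$. Consider any iteration of step 3. By submodularity, the set $Q^*$ of Theorem 1 satisfies $\hat f(Q^*)\le\gamma\hat\varepsilon+\rho\,\mathrm{cost}(Q^*)$. Theorem 1 then gives
$$\varepsilon_t\le C_1\delta_t+\frac{\hat\varepsilon}{8}+\frac{\rho c_t}{4\gamma}+C_1(\Lambda+1)N^{-2}.$$
The second and fourth terms are each at most $\varepsilon_t/4$. Therefore
$$\varepsilon_t\le2C_1V_t\max\{1/P,\ \rho/\gamma\}. \tag{8}$$

If the policy stops in step 3, then (8) gives $\varepsilon_t\le2C_1V_t/P$. Otherwise every query was added with $\rho\ge\gamma\varepsilon_t/(2C_1V_t)$. Also $f_t(Q_t)\ge\hat f(Q_t)/2\ge\gamma\varepsilon_t/4$. So in this case
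$$r_t\ge\gamma/4\qquad\text{and}\qquad\mathrm{cost}(Q_t)\le(4C_1/\gamma)\,V_t\,r_t. \tag{9}$$

Fix the random bits of the policy and apply Theorem 2. (In an inaccurate round, use arbitrary admissible scales for the analysis.) Averaging over the bits, all rounds are accurate and $\sum_tr_t\le R$, except on an event of probability at most $2N^{-5}$.

Outside this event, (9) shows that the limit on the number of rounds is not reached. The policy then stops with $\varepsilon_t\le2\delta+2C_1V_t/P$. Taking expectations gives the bound on the error.

Each query that is asked costs at most $2P/\gamma$, because it raises $\hat f$ by at most 2. So the exceptional event contributes at most $\delta P$ to the expected cost. For the rest, let $r_t'=r_t$ as long as $\sum_{t'\le t}r_{t'}\le R$, and let $r_t'=0$ afterwards. The value of $r_t'$ is known before the answers of round $t$. Hence
$$\mathbb E\sum_tV_tr_t'=\mathbb E\Big[V_{\mathrm{end}}\sum_tr_t'\Big]\le RV.$$
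By (9), the expected cost is at most $4C_1RV/\gamma+\delta P$. ∎

Choosing the price yields our first main result.

**Theorem 3** *Let an additive protocol, a list of queries with costs, independent priors, and $0<\delta\le1/2$ be given. In time polynomial in $N$ and the length of the input, one can construct, with probability at least $1-2^{-N}$, a polynomial-time policy that*

- *errs with probability $O(\delta)$,*
- *has expected cost $O(\ell\log^5N)\cdot\mathrm{OPT}_\delta$, and*
- *asks its queries in $O(\ell\log^5N)$ rounds.*

*Here $\ell=1$ for coarse elicitation, and $\ell=O(\log(Ns))$ always.*

**Proof**: Let $c_{\min}$ be the least cost of a query. Consider first the policy that asks nothing and announces a sampled winner. Then consider $\mathrm{ELICIT}(P)$ for $P=c_{\min},2c_{\min},4c_{\min},\dots$, up to $2\,\mathrm{cost}(\mathcal Q)/\delta$. Estimate the error of each to within $\delta$ by simulation. Select the first whose estimate is at most $C\delta$, for a large constant $C$.

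Suppose that $\mathrm{OPT}_\delta\le\delta c_{\min}$. Then an optimal policy asks nothing with probability at least $1-\delta$. So some candidate wins with probability at least $1-2\delta$. The first policy then errs with probability at most $4\delta$, and it is selected.

Otherwise, some price in our sequence lies between $\mathrm{OPT}_\delta/\delta$ and $2\,\mathrm{OPT}_\delta/\delta$. By Lemma 3 it passes the test. For this price and all smaller ones, an optimal policy has $V+\delta P\le5\,\mathrm{OPT}_\delta$. Lemma 3 then bounds the cost of the selected policy. ∎

### 6.2 Finding the winner with certainty

We now require validity, as Conitzer and Sandholm (2002) do. We assume that the sets $B_i$ are listed. They may contain votes of probability zero, and the policy must be correct on these as well.

Deciding when to terminate is easy. A candidate $z$ wins everywhere in a state $T$ if and only if, for all $a\ne z$,
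$$U_a:=\sum_i\max_{x\in T_i}\big(u_i(x,a)-u_i(x,z)\big)<0.$$
Whenever the answers have probability zero, we ask all remaining queries. This adds nothing to the expected cost.

Exponentially large sets $B_i$ can therefore often be replaced by short lists. It suffices to list the support of the prior, together with votes that attain the above maxima in every state of positive probability. For coarse elicitation, $m^2$ extra votes per voter suffice. For approval queries and top-$j$ queries, polynomially many per vote of the support suffice.

Our plan is to guess the winner with ELICIT and then confirm the guess. Confirmation needs a subroutine for one voter. Suppose that we are given a list of nonempty sets $H\subseteq T_i$, with rewards $r_H\ge0$ of total at most $m$. A tree of queries earns $r_H$ when the answers rule out every vote in $H$. In this subsection we enlarge $N$ by a factor of $s$, so that $\ell=O(\Lambda)$.

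**Lemma 4** *There are a constant $C_2$ and a polynomial-time procedure that, given $\rho>0$, either fails or returns a tree with expected reward $\pi>0$ and expected cost $O(\Lambda)\pi/\rho$. It does not fail if some tree has expected reward $\pi^*$ and expected cost $c^*$ with*
$$\pi^*-C_2\Lambda\rho c^*\ge\frac1{4n}.$$

**Proof**: A *target* is a pair $(y,H)$ with $\mu_i(y)\ge N^{-2}$. Its value is $\mu_i(y)r_H$. A tree *hits* it if the answers of $y$ rule out all of $H$. The pairs excluded by the condition on $\mu_i(y)$ have total value at most $1/(8n)$.

Given a set $\mathcal A$ of targets, we grow a tree greedily. To a node with set of votes $T'$ assign
$$\Psi(T')=\sum_{\substack{(y,H)\in\mathcal A\\ y\in T',\ H\cap T'\ne\emptyset}}\mu_i(y)\,r_H\Big(1+\ln|H\cap T'|+\ln\frac{\mu_i(T')}{\mu_i(y)}\Big).$$
The *drop* of a query is $\Psi(T')$ minus the sum of $\Psi$ over the children it creates. We split a node of positive probability whenever some query $q$ has drop at least $\rho\,\mu_i(T')\,\mathrm{cost}(q)$. The tree has at most $s$ leaves. By telescoping, its expected cost is $O(\Lambda)\,\mathrm{value}(\mathcal A)/\rho$.

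Consider any other tree, of expected cost $c^*$. We claim that the targets of $\mathcal A$ that it hits and the greedy tree misses have value at most $6\rho c^*$.

Fix a greedy leaf $T'$ of positive probability. Apply Lemma 1 to the other tree, with the prior conditioned on $T'$, to obtain a set $Q$. Let $(y,H)$ be one of the targets in question, with $y\in T'$. For every $x\in H\cap T'$,
$$1\le\sigma_i^Q(x)+\sigma_i^Q(y)\le\sum_{q\in Q}\Big(2\sigma_i^{\{q\}}(y)+\mathbf 1[q(x)\ne q(y)]\Big).$$
Average over $x$. The term for $q$ becomes $2\sigma_i^{\{q\}}(y)+\varphi_q$, where $\varphi_q$ is the fraction of $H\cap T'$ that the answer $q(y)$ rules out. If $\varphi_q<1$, then $q$ lowers the bracket of $(y,H)$ in $\Psi$ by at least $\sigma_i^{\{q\}}(y)+\varphi_q$. If $\varphi_q=1$, it removes the bracket, which is at least 1. In both cases the term is at most three times the decrease.

So the targets in question at $T'$ have value at most three times the sum of the drops of the queries in $Q$. Since $T'$ is a leaf, this is at most $3\rho\,\mu_i(T')\,\mathrm{cost}(Q)$. Summing over the leaves and using Lemma 1 proves the claim.

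The procedure starts with the set of all targets. If the current set has value less than $1/(8n)$, it fails. If the greedy tree hits at least half of the current value, it returns that tree. Otherwise it keeps only the targets that were hit, and repeats. The value halves each time, so there are $O(\Lambda)$ repetitions. By the claim, the current set always has value at least $\pi^*-1/(8n)-O(\Lambda)\rho c^*$. For a suitable $C_2$, the hypothesis makes this at least $1/(8n)$. ∎

**Theorem 4** *For every additive protocol with listed votes, every list of queries with costs, and all independent priors, there is a randomized valid policy with expected cost*
$$O\big(\log^6(nmMs|\mathcal Q|)\big)\cdot\mathrm{OPT}.$$
*It runs in time polynomial in $M$ and the length of the input.*

**Proof**: Let $\Pi^*$ be an optimal valid policy, which we may take to be deterministic. Let $C^*$ be its cost on the true profile. If the winner is already determined, we stop. Otherwise $\mathrm{OPT}\ge c_{\min}$.

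Let $\delta$ be a small absolute constant. We work in stages $j=0,1,2,\dots$, with budget $b_j=2^jc_{\min}$, until the winner is determined. Once $b_j\ge\mathrm{cost}(\mathcal Q)$, we ask everything. An earlier stage, with budget $b$, has two parts.

*Guessing.* Run $\mathrm{ELICIT}(b/\delta)$ from the current state to obtain a candidate $z$. By Lemma 3, applied to a policy that asks nothing, the expected cost is $O(\Lambda^6b)$.

*Confirming.* Let $A=\{a\ne z:U_a>0\}$. As there are no ties, $z$ is confirmed when $A$ is empty. While $A$ is nonempty, define the reward for questioning voter $i$ as
$$\sum_{a\in A}\min\Big\{1,\ \frac{\text{decrease in the }i\text{th term of }U_a}{U_a}\Big\}.$$
This has the form required by Lemma 4, where the sets $H$ are the upper level sets of the functions $u_i(\cdot,a)-u_i(\cdot,z)$. Run the procedure for every voter with $\rho=|A|/(4C_2\Lambda b)$. If it fails for all voters, end the stage. Otherwise execute one of the returned trees, recompute $A$ and the $U_a$, and repeat. Each repetition asks a new query.

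To bound the cost of confirming, let $\Gamma=\sum_{a\in A}U_a^{1/\Lambda}$. Since $1\le U_a\le N$, we have $|A|\le\Gamma\le e|A|$. A tree with expected reward $\pi$ lowers $\Gamma$ by at least $\pi/\Lambda$ in expectation. So it lowers $\ln(1+\Gamma)$ by at least $\pi/(2e\Lambda|A|)$ in expectation. Its expected cost is $O(\Lambda^2b)\pi/|A|$. As $\ln(1+\Gamma)$ starts at $O(\Lambda)$, confirming has expected cost $O(\Lambda^4b)$.

*A stage with a sufficient budget usually succeeds.* Suppose that $\Pr[C^*>b]\le\delta$ in the state in which the stage begins. Cut off $\Pi^*$ just before its cost would exceed $b$. The resulting policy has cost at most $b$ and error at most $\delta$. By Lemma 3, the event
$$E=\{z=W(X)\text{ and }C^*\le b\}$$
has probability $1-O(\delta)$. By the maximal inequality, with probability $1-O(\delta)$ its conditional probability stays at least $1/2$ throughout the confirming part. We choose $\delta$ so that this happens with probability at least $3/4$.

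Consider a moment at which $E$ has conditional probability at least $1/2$. On $E$, the answers to the cut-off policy make every $U_a$ negative, so they earn a total reward of at least $|A|$. Its induced trees, summed over the voters, therefore have expected reward at least $|A|/2$ and expected cost at most $b$. Since $C_2\Lambda\rho b=|A|/4$, some induced tree satisfies the hypothesis of Lemma 4, and the stage does not end in failure at that moment. Hence the stage confirms $z$ with probability at least $3/4$.

*Total cost.* Let $y_j$ be the probability of reaching stage $j$. By Markov's inequality, stage $j$ begins in a state that violates the above supposition with probability at most $\Pr[C^*>b_j]/\delta$. So
$$y_{j+1}\le y_j/4+\Pr[C^*>b_j]/\delta.$$
Multiply by $b_{j+1}=2b_j$ and sum over $j$. Since $\sum_jb_j\Pr[C^*>b_j]\le2\,\mathrm{OPT}$, we get
$$\sum_jb_jy_j\le2c_{\min}+8\,\mathrm{OPT}/\delta=O(\mathrm{OPT}).$$
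The expected cost of the policy is $O(\Lambda^6)\sum_jb_jy_j$. ∎

## 7 Limits of near-optimal elicitation

The factor in Theorem 4 cannot be made constant, even for coarse elicitation with perfect suspicions.

**Theorem 5** *Unless $\mathcal{NP}=\mathcal{RP}$, no polynomial-time valid policy has expected cost $o(\log m)\cdot\mathrm{OPT}$. This holds even for coarse elicitation with costs in the Approval protocol, when each prior is concentrated on one vote.*

**Proof**: For every fixed $\eta>0$, it is $\mathcal{NP}$-hard to approximate the smallest cover of a set $U$ by given subsets $U_1,\dots,U_r$ within $(1-\eta)\ln|U|$ (Dinur & Steurer 2014).

Take the candidates $U\cup\{w\}$, and let $w$ lose ties. There are $r$ voters of cost $1/r$ who approve only $w$. For each $j$ there is a voter of cost 1 who approves $U\setminus U_j$. Each of these votes has prior probability 1, but all votes are possible.

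If all cheap voters are asked, the worst-case lead of $w$ over $e\in U$ is the number of asked voters $j$ with $e\in U_j$. If some cheap voter is not asked, the lead is smaller. So every valid policy asks the voters of a cover, and a cover together with the cheap voters suffices. Thus $\mathrm{OPT}$ exceeds the size of the smallest cover by at most 1. ∎

Some assumption on the protocol is also needed. Xia and Conitzer (2011) prove that deciding whether a candidate necessarily wins a Copeland election is co$\mathcal{NP}$-complete, even if each partial vote leaves only a bounded number of pairs open. The completions of such votes can be listed. A policy with any finite guarantee must ask nothing exactly when the winner is already determined. So Theorem 4 fails for Copeland with every finite factor, unless $\mathcal P=\mathcal{NP}$.

Finally, the questions that our policies put to a voter depend on the answers of others, and a strategic voter might exploit this. To prevent it, Conitzer and Sandholm (2002) proposed *nondivulging* policies. In these, the other voters' answers may affect whether a voter is asked its next query, but not which query that is. This restriction is incompatible with a guarantee like that of Theorem 4.

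**Theorem 6** *There are weighted Approval elections with unit costs in which $\mathrm{OPT}\le2$, but every valid nondivulging policy has expected cost at least $m/4$.*

**Proof**: The candidates are $a_1,b_1,\dots,a_{m/2},b_{m/2}$, and ties favor the $a_j$. Voter 1 has weight 2 and approves $\{a_j,b_j\}$ for a uniformly random $j$. One query reveals this vote. Voter 2 has weight 1 and can be asked about one candidate at a time. With probability 1 it approves nobody, but all its votes are possible.

It suffices to learn $j$ and then ask voter 2 about $b_j$. Every valid policy must ask the latter query, since $b_j$ would win if voter 2 approved only $b_j$. In a nondivulging policy, the order of the queries to voter 2 does not depend on $j$. So the expected position of this query is at least $m/4$. ∎

## 8 Conclusion and future research

For additive protocols and independent suspicions, the computational hardness of optimal elicitation costs only a polylogarithmic factor. This is so for coarse and for fine queries, for arbitrary costs, and whether the winner must be found with high probability or with certainty. In the first case, polylogarithmically many rounds of questions suffice.

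Several questions remain. Theorems 4 and 5 leave a gap between the first and the sixth power of the logarithm. The error in Theorem 3 exceeds that of the benchmark by a constant factor, which may be avoidable. Our proofs rely on independence, and it would be valuable to allow votes that are correlated through a hidden common cause. Another direction is to compete with the best *nondivulging* policy, which would combine a cost guarantee with protection against new manipulations.

## References

Blanc, G.; Lange, J.; and Tan, L.-Y. 2021. Query strategies for priced information, revisited. *SODA*. arXiv:2010.11381.

Cicalese, F.; Laber, E.; and Saettler, A. M. 2014. Decision trees for function evaluation: Simultaneous optimization of worst and expected cost. arXiv:1309.2796.

Conitzer, V., and Sandholm, T. 2002. Vote elicitation: Complexity and strategy-proofness. *AAAI*. arXiv:cs/0205073.

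Conitzer, V., and Sandholm, T. 2005. Communication complexity of common voting rules. *ACM EC*.

Deshpande, A.; Hellerstein, L.; and Kletenik, D. 2014. Approximation algorithms for stochastic Boolean function evaluation and stochastic submodular set cover. *SODA*. arXiv:1303.0726.

Dinur, I., and Steurer, D. 2014. Analytical approach to parallel repetition. *STOC*.

Ghuge, R.; Gupta, A.; and Nagarajan, V. 2022. Non-adaptive stochastic score classification and explainable halfspace evaluation. *IPCO*. arXiv:2111.05687.

Golovin, D.; Krause, A.; and Ray, D. 2010. Near-optimal Bayesian active learning with noisy observations. *NIPS*.

Hellerstein, L.; Liu, N.; and Schewior, K. 2024. Quickly determining who won an election. *ITCS*. arXiv:2401.10476.

Im, S.; Nagarajan, V.; and van der Zwaan, R. 2016. Minimum latency submodular cover. *ACM Transactions on Algorithms*.

Kane, D. M. 2014. The average sensitivity of an intersection of half spaces. *STOC*.

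Lu, T., and Boutilier, C. 2011. Robust approximation and incremental elicitation in voting protocols. *IJCAI*.

Naamani-Dery, L.; Golan, I.; Kalech, M.; and Rokach, L. 2015. Preference elicitation for group decisions using the Borda voting rule. *Group Decision and Negotiation*.

O'Donnell, R.; Saks, M.; Schramm, O.; and Servedio, R. 2005. Every decision tree has an influential variable. *FOCS*.

Peres, Y. 2004. Noise stability of weighted majority. arXiv preprint.

Shah, N., and Yu, Z. 2026. The art of calling the winner by asking just enough questions: Competitive preference elicitation with next-best queries. arXiv:2608.29087.

Xia, L., and Conitzer, V. 2011. Determining possible and necessary winners under common voting rules given partial orders. *Journal of Artificial Intelligence Research* 41.
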